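\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,accents,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bL}{\bm{L}}
\newcommand{\fc}{\accentset{\diamond}{f}}
\newcommand{\gc}{\accentset{\diamond}{g}}
\newcommand{\dChow}{d_{\mathrm{Chow}}}
\newcommand{\dPC}[1]{d_{\mathrm{Chow},#1}}
\newcommand{\dShap}{d_{\mathrm{Shapley}}}
\newcommand{\dPS}[1]{d_{\mathrm{Shapley},#1}}

\title{Short proofs for reconstructing weighted voting schemes\\ from some of their power indices}
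\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett, De, Servedio and Vlatakis-Gkaragkounis \cite{BDSV21} studied the following problem: given the power indices of some of the variables of an unknown linear threshold function (LTF), find an LTF whose indices on those variables match to within Euclidean distance $\eps$. For fixed $\eps$, they gave a polynomial time algorithm for Chow parameters and a quasi-polynomial time algorithm for Shapley indices.

We give short, elementary proofs of both theorems. The proofs use no critical index, central limit theorem or Gaussian analysis, and they do not invoke earlier results on the full information problems. They also give better bounds. In particular, our Shapley algorithm is deterministic, applies to every monotone LTF, and runs in time $O(n\log n)+2^{\poly(1/\eps)}$.
\end{abstract}

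\section{Introduction}

\subsection{Background: Recovering a voting scheme from its power indices}

A weighted voting scheme for $n$ voters is described by a \emph{linear threshold function} (LTF), that is, a function $f(x)=\sign(w_1x_1+\cdots+w_nx_n-\theta)$ on $\bn$. A voter's weight can be a poor guide to her effect on the outcome, and \emph{power indices} measure this effect directly. The two standard examples are the Chow parameters \cite{Cho61}, also called Banzhaf indices, and the Shapley indices \cite{SS54}. Both are easy to estimate from the weights by sampling.

Going from the indices back to the weights is harder, and doing so exactly is intractable \cite{DP19}. For Chow parameters, O'Donnell and Servedio \cite{OS11} gave the first approximation scheme, and De, Diakonikolas, Feldman and Servedio \cite{DDFS14} gave a much faster one. For Shapley indices, De, Diakonikolas and Servedio \cite{DDS17} gave a scheme for LTFs whose threshold is not extreme; see also \cite{DPPS22} on general semivalues.

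\subsection{This work: The partial problems revisited}

Bennett, De, Servedio and Vlatakis-Gkaragkounis \cite{BDSV21} introduced the versions of these problems in which only some of the indices are known.

\subsubsection{The Partial Chow Parameters Problem}

Put $x_0:=1$ and $[n]_0:=\{0,1,\dots,n\}$. The \emph{Chow parameters} of $f:\bn\to\R$ are the numbers $\widehat f(i):=\E[f(\bx)\bx_i]$ for $i\in[n]_0$, where $\bx$ is uniform on $\bn$.

\begin{definition}
In the $\eps$-approximate \emph{Partial Chow Parameters Problem} we receive $n$, a set $S\subseteq[n]_0$, and the values $(\widehat f(i))_{i\in S}$ of an unknown LTF $f$. We must find the weights and threshold of an LTF $g$ with
\[
\dPC{S}(f,g):=\Big(\sum_{i\in S}\big(\widehat f(i)-\widehat g(i)\big)^2\Big)^{1/2}\le\eps .
\]
\end{definition}

\subsubsection{The Partial Shapley Indices Problem}

Let $f$ be a monotone (non-decreasing) LTF. Start at $(-1,\dots,-1)$ and switch the coordinates to $1$ in a uniformly random order. Voter $i$ is \emph{pivotal} if her switch changes the value of $f$. In the normalization of \cite{DDS17,BDSV21}, her \emph{Shapley index} is $\fc(i):=2\Pr[i\text{ is pivotal}]$.

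\begin{definition}
In the $\eps$-approximate \emph{Partial Shapley Indices Problem} we receive $n$, a set $S\subseteq[n]$, and the values $(\fc(i))_{i\in S}$ of an unknown monotone LTF $f$. We must find the weights and threshold of a monotone LTF $g$ with
\[
\dPS{S}(f,g):=\Big(\sum_{i\in S}\big(\fc(i)-\gc(i)\big)^2\Big)^{1/2}\le\eps .
\]
\end{definition}

\subsection{Our results}

The paper \cite{BDSV21} has two main theorems, and we prove both. The first solves the Chow problem, with failure probability $\delta$, in time $n^2\log n\cdot\log(1/\delta)\cdot2^{\poly(1/\eps)}$.

\begin{theorem}[Informal statement of Theorem~\ref{thm:chow}]\label{thm:chow-intro}
The $\eps$-approximate Partial Chow Parameters Problem can be solved in randomized time $n^2\log(n/\delta)\cdot2^{\tilde O(1/\eps^4)}$.
\end{theorem}

If at least $\log_2(4/\eps)$ of the voters' parameters are missing, the same algorithm is fully polynomial. A short optional argument (Appendix~\ref{ap:quasi}) lowers the dependence on $\eps$ to $(1/\eps)^{O(\log^2(1/\eps))}$ in all cases.

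The second theorem of \cite{BDSV21} solves the Shapley problem in randomized time $2^{\tilde O(\log^{18}n/\eps^{24})}$. It assumes that $\eps$ is at least a certain inverse power of $n$, and that $|\theta|\le(1-\eta)\|w\|_1$ for a constant $\eta>1/4$. We need neither assumption.

\begin{theorem}[Informal statement of Theorem~\ref{thm:shap}]\label{thm:shap-intro}
The $\eps$-approximate Partial Shapley Indices Problem can be solved in deterministic time $O(n\log n)+2^{\tilde O(1/\eps^{12})}$.
\end{theorem}

Beyond textbook probability and linear algebra, the only result we quote is the classical bound on the integer weights of an LTF (Fact~\ref{fact:weights}). We use it only to list all LTFs on a few variables.

\subsection{Our techniques for the Chow problem}

The proof in \cite{BDSV21} starts from a structure theorem of \cite{OS11}. It then uses Hermite analysis and the Berry--Esseen theorem, in one and two dimensions, to control the effect of filling in the unknown small weights.

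We start instead from an idea of \cite{TTV09,DDFS14}. Gradient descent easily finds an affine form $v\cdot x$ whose \emph{truncation} to $[-1,1]$ has nearly the required Chow parameters. What remains is to turn this bounded function into an LTF, and there are two cases.

\begin{enumerate}
\item {\bf At least $\log_2(4/\eps)$ voters are missing.} The truncation of a number $s$ equals $\E[\sign(s+\bm u)]$, where $\bm u$ is uniform on $[-1,1]$. We give missing voters the weights $1/2,1/4,1/8,\dots$, so that their votes simulate $\bm u$. Viewing some variables as noise is familiar from the Gaussian treatment of small weights, as in \cite{BDSV21,CKSV25}. Here the noise need not resemble any part of $f$, so we can choose a convenient distribution.

\item {\bf Fewer voters are missing.} We guess the missing parameters and use $\sign(v\cdot x)$. As in \cite{DDFS14}, this is correct by a \emph{robust Chow theorem}: a bounded function whose Chow parameters are very close to those of an LTF is close to that LTF.
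\end{enumerate}

Robust Chow theorems are the main structural results of \cite{OS11} and \cite{DDFS14}, and both proofs rest on the critical index method of \cite{Ser07}. Quoting one would hide much of the difficulty, so we give a direct proof. We scale the form defining $f$ so that it lies in $[-1,1]$ with probability about $\gamma$. Bessel's inequality then shows that only $O(1/\gamma^2)$ weights exceed $1$ in magnitude, and that the others have Euclidean norm $O(1/\gamma)$. We shrink the large weights using Cramer's rule and finish with Chow's original argument.

\subsection{Our techniques for the Shapley problem}

The proof in \cite{BDSV21} uses $p$-biased Fourier analysis to show that the indices of the light voters are nearly an affine function of their weights. It then recovers those weights by dynamic programming.

The light weights need not be recovered. Shapley indices are non-negative and sum to at most $2$, so the small ones contribute little in Euclidean norm. We keep the $k$ heaviest voters and divide all remaining weight equally among $k$ others. This changes each index by $O(k^{-1/3})$, so exhaustive search over LTFs on $\poly(1/\eps)$ variables solves the problem. The analysis uses Chebyshev's inequality and an anti-concentration bound obtained from a telescoping sum. The latter takes the place of the anti-concentration theorem of \cite{DDS17}.

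That many light voters act mainly through their total weight is the theme of the classical work on oceanic games \cite{SS78,MS78}. We need a version that holds uniformly over all weights and thresholds. Alon and Edelman \cite{AE10} also approximate a game by one with few voters, for Banzhaf indices and assuming that a few voters hold most of the power.

\subsection{Organization}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:fourier} proves the robust Chow theorem, and Section~\ref{sec:chow} proves Theorem~\ref{thm:chow-intro}. Section~\ref{sec:shap}, which is independent of those two sections, proves Theorem~\ref{thm:shap-intro}.

\section{Background}\label{sec:background}

\subsection{Linear threshold functions}

We take $\sign(0)=1$. For $I\subseteq[n]_0$ and $v\in\R^I$ we write $v\cdot x=\sum_{i\in I}v_ix_i$. We write $s_+=\max(s,0)$, and we denote truncation to $[-r,r]$ by
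\[
P_r(s):=\max(-r,\min(s,r)).
\]
If a monotone LTF has a variable of negative weight, then it does not depend on that variable. Hence every monotone LTF can be written with non-negative weights.

\begin{fact}[\cite{MTT61}]\label{fact:weights}
Every monotone LTF on $k\ge2$ variables has a representation with non-negative integer weights and an integer threshold, all of magnitude $2^{O(k\log k)}$.
\end{fact}

\subsection{Distance measures and estimation}

We abbreviate $\dChow=\dPC{[n]_0}$ and $\dShap=\dPS{[n]}$. The norm $\|\cdot\|$ is the Euclidean norm for vectors and $\E[h(\bx)^2]^{1/2}$ for functions $h$. Since $x_0,\dots,x_n$ are orthonormal, the function $v\cdot x$ has norm $\|v\|$, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\dPC{S}(f,h)\le\|f-h\|\qquad\text{for all }f,h:\bn\to\R .
\end{equation}

As in \cite{BDSV21}, running times count arithmetic operations. The next fact follows from Hoeffding's inequality and a union bound, using one sample of size $O(n\rho^{-2}\log(n/\delta))$ for all coordinates.

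\begin{fact}\label{fact:sample}
Let $\rho,\delta\in(0,\frac12)$, and suppose $h:\bn\to[-1,1]$ can be evaluated in time $O(n)$. Then its vector of Chow parameters can be estimated to within Euclidean distance $\rho$, with probability at least $1-\delta$, in time $O(n^2\rho^{-2}\log(n/\delta))$.
\end{fact}

\section{Useful results on Chow parameters of LTFs}\label{sec:fourier}

This section proves the following robust Chow theorem. The statement is essentially \cite[Theorem~1.6]{OS11}.

\begin{theorem}\label{thm:robust}
For each $\gamma\in(0,\frac12)$ there is an explicit number $B(\gamma)=2^{\tilde O(1/\gamma^2)}$ such that, for every LTF $f$ and every $h:\bn\to[-1,1]$,
\[
\E|f-h|\le4\gamma+B(\gamma)\cdot\dChow(f,h).
\]
\end{theorem}

\subsection{Useful facts about weights}

The first lemma is a special case of the Kolmogorov--Rogozin inequality \cite{Rog61}. Counting edges of the cube is a known route to bounds of this kind; see for example \cite{OST19}.

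\begin{lemma}\label{lem:anti}
Let $\ell(x)=w_0+\sum_{i=1}^nw_ix_i$ and $p=\Pr[|\ell(\bx)|\le1]$. Then $p^2\sum_{i=1}^n\min(w_i^2,1)\le9$.
\end{lemma}

\begin{proof}
Let $h=P_3(\ell)$. For $i\in[n]$ we have $2\widehat h(i)=\E[h(\bx^{i\to1})-h(\bx^{i\to-1})]$, where $x^{i\to\pm1}$ is $x$ with its $i$th coordinate set to $\pm1$. The difference inside the expectation is always zero or of the same sign as $w_i$. Flipping $x_i$ moves $\ell$ by $2|w_i|$, so when $|\ell(x)|\le1$ the difference has magnitude at least $\min(2|w_i|,2)$. Hence $|\widehat h(i)|\ge p\min(|w_i|,1)$. Finally, $\sum_i\widehat h(i)^2\le\|h\|^2\le9$.
\end{proof}

The second lemma is the vertex argument behind Fact~\ref{fact:weights}, which \cite{OS11} also adapt to bound the largest weights. Outside the appendix we need only $N=1$.

\begin{lemma}\label{lem:vertex}
Let $Y$ be a set of integer vectors that spans $\R^d$, with all entries of magnitude at most $N$. For every $a\in\R^d$ and $R>0$ there is $b\in\R^d$ such that, for all $y\in Y$,
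\[
P_R(b\cdot y)=P_R(a\cdot y)\qquad\text{and}\qquad|b\cdot y|\le(d+1)!\,N^dR .
\]
\end{lemma}

\begin{proof}
For each $y$, the first condition is a linear constraint on $b$. It reads $b\cdot y=a\cdot y$ if $|a\cdot y|<R$, and otherwise it reads $b\cdot y\ge R$ or $b\cdot y\le-R$. The resulting polyhedron contains $a$. It contains no line, because $Y$ spans, and so it has a vertex $b$. This vertex solves a nonsingular $d\times d$ system whose rows lie in $Y$ and whose right-hand sides lie in $[-R,R]$. The determinant is a nonzero integer, so Cramer's rule gives $|b_i|\le d!\,N^{d-1}R$ for each $i$. The second condition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

\paragraph{Step 1: Choosing the scale.}
Write $f=\sign(\ell)$, where $\ell(x)=w_0+\sum_{i=1}^nw_ix_i$. After increasing $w_0$ slightly, $\ell$ has no zero on $\bn$. Divide $\ell$ by the least $s>0$ for which $\Pr[|\ell|\le s]\ge\gamma$. We then have
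\begin{equation}\label{eq:scale}
\Pr[|\ell|<1]\le\gamma\le\Pr[|\ell|\le1].
\end{equation}
By Lemma~\ref{lem:anti},
\begin{equation}\label{eq:K}
\sum_{i=1}^n\min(w_i^2,1)\le K:=\lceil9/\gamma^2\rceil .
\end{equation}

\paragraph{Step 2: Splitting off the large weights.}
Let $H=\{i\in[n]:|w_i|>1\}$, and write
\[
\ell(x)=a\cdot y(x)+t(x),\qquad y(x)=\big(1,(x_i)_{i\in H}\big),\qquad t(x)=\sum_{i\in[n]\setminus H}w_ix_i .
\]
By \eqref{eq:K}, $|H|\le K$ and $\E[t^2]\le K$. The vectors $y(x)$ satisfy the hypothesis of Lemma~\ref{lem:vertex} with $N=1$ and $d=|H|+1$. Thus $(d+1)!\,N^d\le M:=(K+2)!$.

\paragraph{Step 3: Shrinking the large weights.}
Take $b$ from Lemma~\ref{lem:vertex} with $R:=8MK/\gamma$. The affine function $\ell'(x):=b\cdot y(x)+t(x)$ satisfies
\[
\|\ell'\|\le B(\gamma):=MR+\sqrt K .
\]
We claim that at every point of $\bn$,
\begin{equation}\label{eq:hinge}
(1-f\ell')_+\le\one[|\ell|<1]+8Mt^2/R .
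\end{equation}
Suppose first that $|t|\le R/2$. If $|a\cdot y|<R$, then $\ell'=\ell$ and the left side is $(1-|\ell|)_+\le\one[|\ell|<1]$. Otherwise $\ell$ and $\ell'$ are both at least $R/2$ or both at most $-R/2$, and the left side is $0$ because $R/2\ge1$. Suppose next that $|t|>R/2$. Then the left side is at most $1+MR+|t|\le4M|t|\le8Mt^2/R$. This proves \eqref{eq:hinge}. Taking expectations gives $\E(1-f\ell')_+\le2\gamma$.

\paragraph{Step 4: Chow's argument.}
Since $f=\pm1$ and $|h|\le1$, we have $f-h=|f-h|\,f$. Therefore
\[
|f-h|=(f-h)\ell'+|f-h|(1-f\ell')\le(f-h)\ell'+2(1-f\ell')_+ .
\]
As $\ell'$ is affine, Cauchy--Schwarz gives $\E[(f-h)\ell']\le\|\ell'\|\cdot\dChow(f,h)$. Taking expectations completes the proof. \qed

\section{The Partial Chow Parameters Problem}\label{sec:chow}

For a vector $v$ we write $h_v(x):=P_1(v\cdot x)$. We first show how to fit such a function to the data, and then how to convert it to an LTF.

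\subsection{Useful facts about truncated affine forms}

The next lemma is a variant of \cite[Theorem~10]{DDFS14}, which builds on \cite{TTV09}. We prove it by the standard analysis of gradient descent.

\begin{lemma}\label{lem:fit}
There is a randomized procedure $\textsc{Fit}(I,a,\rho,\delta)$ that takes $I\subseteq[n]_0$, $a\in\R^I$ and $\rho,\delta\in(0,\frac12)$, and returns some $v\in\R^I$ in time $O(n^2\rho^{-4}\log(n/(\rho\delta)))$. If $f:\bn\to[-1,1]$ satisfies $\|a-(\widehat f(i))_{i\in I}\|\le\rho$, then $\dPC{I}(f,h_v)\le7\rho$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Start with $v=0$ and perform at most $T=\lceil\rho^{-2}\rceil$ rounds. In each round, use Fact~\ref{fact:sample} to compute an estimate $e$ of $(\widehat{h_v}(i))_{i\in I}$ with accuracy $\rho$ and failure probability $\delta/T$. Put $u=a-e$. If $\|u\|\le5\rho$, stop; otherwise replace $v$ by $v+u$. Return the final $v$. The time bound is immediate.

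Assume that all estimates are accurate. In every round, $u$ is then within $2\rho$ of the vector $(\widehat f(i)-\widehat{h_v}(i))_{i\in I}$. So it suffices to show that the stopping condition is met in some round. Define
\[
\psi(s)=\int_0^sP_1(r)\,dr,\qquad\Psi(v)=\E\big[\psi(v\cdot\bx)-f(\bx)\,(v\cdot\bx)\big].
\]
We have $\Psi(0)=0$, and $\Psi\ge-\frac12$ because $\psi(s)\ge|s|-\frac12$. Since $P_1$ is $1$-Lipschitz, $\psi(s+r)\le\psi(s)+P_1(s)r+r^2/2$. Hence in a round with $\|u\|>5\rho$,
\[
\Psi(v+u)-\Psi(v)\le-\sum_{i\in I}u_i\big(\widehat f(i)-\widehat{h_v}(i)\big)+\frac{\|u\|^2}2
\le2\rho\|u\|-\frac{\|u\|^2}{2}<-\rho^2 .
\]
After $T$ such rounds we would have $\Psi<-1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $S\subseteq[n]_0$ and $v\in\R^S$, and let $j_1,\dots,j_m$ be distinct elements of $[n]\setminus S$. Then the LTF
\begin{equation}\label{eq:noise}
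g(x)=\sign\Big(v\cdot x+\sum_{r=1}^m2^{-r}x_{j_r}\Big)
\end{equation}
satisfies $\dPC{S}(g,h_v)\le2^{1-m}$.
\end{lemma}

\begin{proof}
Cut $[-1,1]$ into $2^m$ equal intervals. Let $\bm u$ be uniform on $[-1,1]$, and let $\bm z$ be the midpoint of the interval containing $\bm u$. Then $\bm z$ has the same distribution as $\sum_r2^{-r}\bx_{j_r}$. For any $s\in\R$ we have $\E[\sign(s+\bm u)]=P_1(s)$. Up to a null event, $\sign(s+\bm z)$ and $\sign(s+\bm u)$ differ only when $-s$ is interior to the interval containing $\bm u$. This has probability at most $2^{-m}$.

It follows that the average $\bar g$ of $g$ over $x_{j_1},\dots,x_{j_m}$ satisfies $|\bar g-h_v|\le2^{1-m}$ everywhere. The functions $g$ and $\bar g$ have the same Chow parameters on $S$, so \eqref{eq:bessel} gives the lemma.
\end{proof}

\subsection{Main algorithm for the Partial Chow Parameters Problem}

\begin{theorem}\label{thm:chow}
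There is an algorithm that, given $\eps,\delta\in(0,\frac12)$ and an instance of the Partial Chow Parameters Problem, outputs with probability at least $1-\delta$ an LTF $g$ with $\dPC{S}(f,g)\le\eps$. Its running time is $n^2\log(n/\delta)\cdot2^{\tilde O(1/\eps^4)}$. If $|[n]\setminus S|\ge\log_2(4/\eps)$, its running time is $O(n^2\eps^{-4}\log(n/(\eps\delta)))$.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
Let $m=\lceil\log_2(4/\eps)\rceil$.
\begin{enumerate}
\item If $|[n]\setminus S|\ge m$, compute $v=\textsc{Fit}(S,(\widehat f(i))_{i\in S},\eps/14,\delta)$ and output the LTF \eqref{eq:noise}.
\item Otherwise let $\gamma=\eps^2/80$ and $\rho=\gamma/(7B(\gamma))$.
\begin{enumerate}
\item List all vectors $a\in\R^{[n]_0}$ that agree with the input on $S$ and whose other entries are integer multiples of $\rho/m$ in $[-1,1]$. Let $Q$ be their number.
\item For each $a$, compute $v=\textsc{Fit}([n]_0,a,\rho,\delta/2)$ and form the candidate $\sign(v\cdot x)$.
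\item Estimate the Chow vector of each candidate with accuracy $\eps/4$ and failure probability $\delta/(2Q)$. Output the candidate whose estimate is closest to the input on $S$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
In the first case, Lemmas~\ref{lem:fit} and~\ref{lem:noise} give $\dPC{S}(f,g)\le\eps/2+2^{1-m}\le\eps$, with the stated probability and running time.

In the second case at most $m$ indices of $[n]_0$ lie outside $S$, so some listed $a$ is within $\rho$ of the Chow vector of $f$. With probability at least $1-\delta$, the call to \textsc{Fit} for this $a$ succeeds and all estimates in Step~2(c) are accurate. Assume this. The corresponding $v$ has $\dChow(f,h_v)\le\gamma/B(\gamma)$, so $\E|f-h_v|\le5\gamma$ by Theorem~\ref{thm:robust}. Wherever the candidate $g^*=\sign(v\cdot x)$ differs from $f$, we have $|f-h_v|\ge1$. Thus \eqref{eq:bessel} gives
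\[
\dPC{S}(f,g^*)\le2\sqrt{\Pr[f\ne g^*]}\le2\sqrt{5\gamma}=\eps/2 .
\]
The selected candidate therefore has distance at most $\eps/2+2\cdot\eps/4=\eps$.

Since $Q\le(3m/\rho)^m$, the second case takes time
\begin{equation}\label{eq:time}
n^2\log(n/\delta)\cdot\big(B(\gamma)/\eps\big)^{O(\log(1/\eps))},
\end{equation}
and $B(\gamma)=2^{\tilde O(1/\eps^4)}$.
\end{proof}

\section{The Partial Shapley Indices Problem}\label{sec:shap}

\begin{theorem}\label{thm:shap}
There is a deterministic algorithm that, given $\eps\in(0,\frac12)$ and an instance of the Partial Shapley Indices Problem, outputs a monotone LTF $g$ with $\dPS{S}(f,g)\le\eps$. Its running time is $O(n\log n)+2^{\tilde O(1/\eps^{12})}$.
\end{theorem}

\subsection{Useful facts for Shapley indices}

We describe a monotone LTF $f$ by weights $w\in\R_{\ge0}^n$ and a \emph{quota} $q$, so that $f(x)=1$ exactly when $\sum_{j:x_j=1}w_j\ge q$. Each order has at most one pivotal voter, so
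\begin{equation}\label{eq:sum}
\fc(i)\ge0\qquad\text{and}\qquad\sum_{i=1}^n\fc(i)\le2 .
\end{equation}

We use the standard description of the indices by arrival times \cite{Owe72}. Let $\bt,\bt_1,\dots,\bt_n$ be independent and uniform on $[0,1]$. Voter $j$ arrives at time $\bt_j$, so the order of arrival is uniformly random. Define
\[
\bL(w):=\sum_{j=1}^nw_j\one[\bt_j<\bt],
\]
and let $w^{-i}$ be $w$ with its $i$th entry set to $0$. The total weight that arrives before voter $i$ has the same distribution as $\bL(w^{-i})$. Hence
\begin{equation}\label{eq:owen}
\fc(i)=2\Pr\big[q-w_i\le\bL(w^{-i})<q\big].
\end{equation}

\begin{lemma}\label{lem:anti-shap}
For all $w\in\R_{\ge0}^n$, $c\in\R$ and $r>0$,
\[
\Pr\big[|\bL(w)-c|\le r\big]\cdot\sum_{j=1}^n\min(w_j,r)\le4r .
\]
\end{lemma}

\begin{proof}
Apply the non-decreasing function $\varphi(s)=P_{2r}(s-c)$ to the weight that has arrived so far. Its increments over the $n$ arrivals sum to at most $4r$. Taking expectations,
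\[
\sum_{j=1}^n\E\big[\varphi(\bL(w^{-j})+w_j)-\varphi(\bL(w^{-j}))\big]\le4r .
\]
In the $j$th term, one of the two arguments of $\varphi$ equals $\bL(w)$. If $|\bL(w)-c|\le r$, then $\varphi$ has slope $1$ within distance $r$ of that argument, so the difference is at least $\min(w_j,r)$. In all other cases the difference is non-negative.
\end{proof}

\subsection{Structural theorem for LTFs under $\dShap$}

\begin{theorem}\label{thm:junta}
For every monotone LTF $f$ and every integer $k\ge2$, there is a monotone LTF $g$ that depends on at most $2k$ variables and satisfies $\dShap(f,g)^2\le132\,k^{-1/3}$.
\end{theorem}

\begin{proof}
Relabel the voters so that $w_1\ge\cdots\ge w_n\ge0$, and let $V=\sum_{j>k}w_j$. If $n\le2k$ or $V=0$, take $g=f$. Otherwise let $g$ have the same quota as $f$ and the weights
\[
w'=\big(w_1,\dots,w_k,\underbrace{V/k,\dots,V/k}_{k\text{ times}},0,\dots,0\big).
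\]
We show that $|\fc(i)-\gc(i)|\le33k^{-1/3}$ for every $i$. This suffices, since $\sum_i|\fc(i)-\gc(i)|\le4$ by \eqref{eq:sum}.

\medskip\noindent{\bf Tail indices ($i>k$).}
If $w_i=0$ then $\fc(i)=0$. Otherwise apply Lemma~\ref{lem:anti-shap} to $w^{-i}$ with $c=q$ and $r=w_i$. At least $k$ entries of $w^{-i}$ are at least $w_i$, so \eqref{eq:owen} gives $\fc(i)\le8/k$. In $g$, voter $i$ either has weight $0$ or is one of $k$ voters of equal weight, so $\gc(i)\le2/k$ by symmetry and \eqref{eq:sum}. Hence $|\fc(i)-\gc(i)|\le8/k$.

\medskip\noindent{\bf Head indices ($i\le k$).}
Write $\bL=\bL(w^{-i})$ and $\bL'=\bL((w')^{-i})$, and put
\[
W=kw_k+V,\qquad r=Wk^{-1/3}.
\]
Given $\bt$, the difference $\bL-\bL'=\sum_{j>k}(w_j-w_j')\one[\bt_j<\bt]$ is a sum of independent terms. Its conditional mean is $\bt(V-V)=0$. Therefore
\[
\E\big[(\bL-\bL')^2\big]\le\frac14\sum_{j>k}\big(w_j^2+(w_j')^2\big)\le\frac14\Big(w_kV+\frac{V^2}k\Big)\le\frac{W^2}{4k},
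\]
and Chebyshev's inequality gives $\Pr[|\bL-\bL'|>r]\le\frac14k^{-1/3}$.

Next, $r\ge w_k$, so $\sum_{j\ne i}\min(w_j,r)\ge(k-1)w_k+V\ge W/2$. Lemma~\ref{lem:anti-shap} then gives $\Pr[|\bL-c|\le r]\le8k^{-1/3}$ for every $c$. If exactly one of $\bL,\bL'$ is less than $c$, then $|\bL-c|\le r$ or $|\bL-\bL'|>r$. Thus
\[
\big|\Pr[\bL<c]-\Pr[\bL'<c]\big|\le\tfrac{33}4k^{-1/3}.
\]
Since $w_i'=w_i$, using this in \eqref{eq:owen} with $c=q$ and $c=q-w_i$ gives $|\fc(i)-\gc(i)|\le33k^{-1/3}$.
\end{proof}

\subsection{Main algorithm for the Partial Shapley Indices Problem}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
Let $k=\lceil(132/\eps^2)^3\rceil$.
\begin{enumerate}
\item Let $J$ consist of $2k$ elements of $S$ with the largest values $\fc(i)$, together with any $2k$ elements of $[n]\setminus S$. If either set has fewer than $2k$ elements, take all of it.
\item List all monotone LTFs $g$ on the variables in $J$, using Fact~\ref{fact:weights}.
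\item Compute their Shapley indices exactly, and output one that minimizes $\dPS{S}(f,g)$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:shap}]
Theorem~\ref{thm:junta} gives a monotone LTF $g$ with at most $2k$ relevant variables and $\dPS{S}(f,g)\le\eps$. We move these variables into $J$ without increasing the distance.

Suppose $g$ depends on some $i\notin J$. Whichever of $S$ and $[n]\setminus S$ contains $i$ has $2k$ elements in $J$, and $g$ ignores at least one of them, say $j$. Exchange the variables $i$ and $j$ in $g$. This exchanges the indices $\gc(i)$ and $\gc(j)=0$. If $i,j\notin S$, the distance is unchanged. If $i,j\in S$, its square changes by
\[
-2\,\gc(i)\big(\fc(j)-\fc(i)\big)\le0 .
\]
After at most $2k$ exchanges we reach a listed function. So the output has distance at most $\eps$.

Step~1 takes time $O(n\log n)$. Since $|J|\le4k$, Step~2 lists $2^{O(k^2\log k)}$ representations. For each one, the indices in $J$ are found by going through the $|J|!$ orders of $J$. The indices outside $J$ are zero, so they contribute equally to all squared distances and can be ignored. As $k=O(1/\eps^6)$, Steps~2 and~3 take time $2^{\tilde O(1/\eps^{12})}$.
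\end{proof}

\begin{thebibliography}{CKSV25}

\bibitem[AE10]{AE10} N.~Alon and P.~H. Edelman. The inverse Banzhaf problem. \emph{Social Choice and Welfare}, 34, 2010.

\bibitem[BDSV21]{BDSV21} H.~Bennett, A.~De, R.~A. Servedio, and E.-V. Vlatakis-Gkaragkounis. Reconstructing weighted voting schemes from partial information about their power indices. In \emph{COLT}, PMLR 134:500--565, 2021. arXiv:2007.09599.

\bibitem[Cho61]{Cho61} C.~K. Chow. On the characterization of threshold functions. In \emph{Symposium on Switching Circuit Theory and Logical Design}, 1961.

\bibitem[CKSV25]{CKSV25} G.~Chandrasekaran, A.~R. Klivans, K.~Stavropoulos, and A.~Vasilyan. A fully polynomial-time algorithm for robustly learning halfspaces over the hypercube. arXiv:2511.07244, 2025.

\bibitem[DDFS14]{DDFS14} A.~De, I.~Diakonikolas, V.~Feldman, and R.~A. Servedio. Nearly optimal solutions for the Chow parameters problem and low-weight approximation of halfspaces. \emph{Journal of the ACM}, 61(2), 2014. Theorem numbers refer to arXiv:1206.0985.

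\bibitem[DDS17]{DDS17} A.~De, I.~Diakonikolas, and R.~A. Servedio. The inverse Shapley value problem. \emph{Games and Economic Behavior}, 105:122--147, 2017.

\bibitem[DP19]{DP19} I.~Diakonikolas and C.~Pavlou. On the complexity of the inverse semivalue problem for weighted voting games. In \emph{AAAI}, 2019.

\bibitem[DPPS22]{DPPS22} I.~Diakonikolas, C.~Pavlou, J.~Peebles, and A.~Stewart. Efficient approximation algorithms for the inverse semivalue problem. In \emph{AAMAS}, 2022.

\bibitem[MS78]{MS78} J.~W. Milnor and L.~S. Shapley. Values of large games II: Oceanic games. \emph{Mathematics of Operations Research}, 3, 1978.

\bibitem[MTT61]{MTT61} S.~Muroga, I.~Toda, and S.~Takasu. Theory of majority decision elements. \emph{Journal of the Franklin Institute}, 271:376--418, 1961.

\bibitem[OS11]{OS11} R.~O'Donnell and R.~A. Servedio. The Chow parameters problem. \emph{SIAM Journal on Computing}, 40(1):165--199, 2011.

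\bibitem[OST19]{OST19} R.~O'Donnell, R.~A. Servedio, and L.-Y. Tan. Fooling polytopes. In \emph{STOC}, 2019. arXiv:1808.04035.

\bibitem[Owe72]{Owe72} G.~Owen. Multilinear extensions of games. \emph{Management Science}, 18, 1972.

\bibitem[Rog61]{Rog61} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory of Probability and its Applications}, 6, 1961.

\bibitem[Ser07]{Ser07} R.~A. Servedio. Every linear threshold function has a low-weight approximator. \emph{Computational Complexity}, 16(2):180--209, 2007.

\bibitem[SS54]{SS54} L.~S. Shapley and M.~Shubik. A method for evaluating the distribution of power in a committee system. \emph{American Political Science Review}, 48, 1954.

\bibitem[SS78]{SS78} N.~Z. Shapiro and L.~S. Shapley. Values of large games I: A limit theorem. \emph{Mathematics of Operations Research}, 3, 1978.

\bibitem[TTV09]{TTV09} L.~Trevisan, M.~Tulsiani, and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{CCC}, 2009.

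\bibitem[TV09]{TV09} T.~Tao and V.~Vu. Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Annals of Mathematics}, 169, 2009.

\end{thebibliography}

\appendix

\section{Quasi-polynomial dependence on $\eps$ for the Chow problem}\label{ap:quasi}

This appendix is not needed for the main theorems. It sharpens one step of Section~\ref{sec:fourier} by taking a maximal dissociated set, a standard device in inverse Littlewood--Offord theory \cite{TV09}.

\begin{theorem}
Theorem~\ref{thm:robust} holds with $B(\gamma)=(1/\gamma)^{O(\log(1/\gamma))}$. With this value of $B$, the algorithm of Theorem~\ref{thm:chow} runs in time $n^2\log(n/\delta)\cdot(1/\eps)^{O(\log^2(1/\eps))}$.
\end{theorem}

In particular, Chow distance $\gamma^{O(\log(1/\gamma))}$ forces $\E|f-h|\le\gamma$. The best earlier bound we know of, \cite[Theorem~7]{DDFS14}, requires Chow distance $\gamma^{O(\log^2(1/\gamma))}$.

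\begin{proof}
We change only the decomposition in Step~2 of the proof of Theorem~\ref{thm:robust}. Call $D\subseteq H$ \emph{separated} if the sums $\sum_{i\in A}w_i$ over distinct subsets $A\subseteq D$ differ by more than $1$. Let $D$ be a maximal separated set. Once the variables outside $D$ are fixed, the $2^{|D|}$ values of $\ell$ differ pairwise by more than $2$, so at most one of them lies in $[-1,1]$. By \eqref{eq:scale}, $|D|\le\log_2(1/\gamma)$.

For $j\in H\setminus D$, maximality gives two distinct subsets of $D\cup\{j\}$ whose sums differ by at most $1$. Exactly one of them contains $j$, since $D$ is separated. Hence
\[
w_j=\sum_{i\in D}c_{ij}w_i+r_j\qquad\text{with }c_{ij}\in\{-1,0,1\}\text{ and }|r_j|\le1 .
\]
For $j\in D$ put $c_{ij}=\one[i=j]$ and $r_j=0$. For $j\in[n]\setminus H$ put $r_j=w_j$. Then $\ell(x)=a\cdot y(x)+t(x)$, where
\[
a=\big(w_0,(w_i)_{i\in D}\big),\qquad y(x)=\Big(1,\Big(\sum_{j\in H}c_{ij}x_j\Big)_{i\in D}\Big),\qquad t(x)=\sum_{j=1}^nr_jx_j .
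\]
By \eqref{eq:K}, $\E[t^2]\le K$ and the entries of $y(x)$ are integers of magnitude at most $N:=K$. Flipping $x_i$ for $i\in D$ changes the $i$th entry of $y(x)$ and no other, and the first entry is always $1$. So these vectors span $\R^d$, where $d=|D|+1\le d_0:=1+\lfloor\log_2(1/\gamma)\rfloor$.

Steps~3 and~4 now apply unchanged with $M:=(d_0+1)!\,K^{d_0}$. They give $B(\gamma)=8M^2K/\gamma+\sqrt K=(1/\gamma)^{O(\log(1/\gamma))}$. The running time follows from \eqref{eq:time}.
\end{proof}

\end{document}
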